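\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Valuation covariograms of symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averkov and Bianchi asked whether a centrally symmetric convex body $K\subset\R^n$, $n\ge3$, is determined by the function $x\mapsto\phi(K\cap(K+x))$, where $\phi$ is an even, monotone, translation invariant valuation vanishing on points. We answer this completely in $\R^3$: all such bodies are determined, unless $\phi$ is a multiple of the width in one direction. In every dimension the answer is positive for all valuations that are positive on segments, such as the mean width. For valuations that do not decrease under central symmetrization, we find all convex bodies sharing their covariogram with $K$. The proofs show that the odd part of the support function of such a body satisfies a conditional Cauchy equation.
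\end{abstract}

\subjclass[2020]{52A20, 52B45, 39B22}
\keywords{Covariogram, monotone valuation, mean width, central symmetry, Cauchy functional equation}
\maketitle

\section{Introduction}

The covariogram of a convex body $K\subset\R^n$ assigns to each $x\in\R^n$ the volume of $K\cap(K+x)$. It was introduced by Matheron \cite{Mat} in the theory of random sets, and he later asked whether it determines $K$ up to translations and point reflections. The answer is positive in the plane (Averkov and Bianchi \cite{AB09}) and for three-dimensional polytopes (Bianchi \cite{Bia09}), and negative for $n\ge4$ (Bianchi \cite{Bia05}).

Let $\K^n$ be the set of nonempty compact convex subsets of $\R^n$. Those with interior points are called \emph{convex bodies}. A \emph{valuation} is a function $\phi:\K^n\to\R$ such that
\[
\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
whenever $K,L,K\cup L\in\K^n$. We put $\phi(\emptyset)=0$. Let $\Phi^n$ be the set of valuations that are translation invariant, even, increasing under inclusion and zero on points. For $\phi\in\Phi^n$, the \emph{$\phi$-covariogram} of $K$ is
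\[
g_{K,\phi}(x)=\phi(K\cap(K+x)),\qquad x\in\R^n.
\]
This notion is due to Nagel for quermassintegrals and to Averkov and Bianchi in general; see \cite{AB15}. We say that a centrally symmetric convex body $K$ is \emph{determined} by $g_{K,\phi}$ if every convex body $L$ with $g_{L,\phi}=g_{K,\phi}$ is a translate of $K$. Here $L$ is not assumed to be symmetric.

\begin{thm}[Averkov and Bianchi \cite{AB15}]\label{AB}
Let $\phi\in\Phi^2\setminus\{0\}$. Every centrally symmetric planar convex body is determined by its $\phi$-covariogram.
\end{thm}

They posed the case $n\ge3$ as an open problem \cite[Section 7, Question (4)]{AB15}. A positive answer was known for the volume and the surface area. There the support of $g_{L,\phi}$ gives the \emph{central symmetral} $\Delta L=\frac12(L-L)$, the value at the origin gives $\phi(L)$, and the equality case of the Brunn--Minkowski inequality shows that $L$ is symmetric. The same argument applies to the intrinsic volumes $V_j$ with $j\ge2$. It gives nothing for the mean width, which takes the same value on $L$ and $\Delta L$. In the negative direction, \cite{AB15} contains polytopes in every dimension $n\ge3$ that are not determined when $\phi$ is the width in a fixed direction.

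We show that in $\R^3$ the widths are the only exceptions.

\begin{thm}\label{three}
Let $\phi\in\Phi^3$. Every centrally symmetric convex body in $\R^3$ is determined by its $\phi$-covariogram if and only if $\phi$ is not a multiple of the width in a fixed direction.
\end{thm}

This follows from a more precise result in all dimensions. For $\phi\in\Phi^n$ there is a smallest linear subspace $E_\phi$ such that $\phi(M)=\phi(M|E_\phi)$ for all $M\in\K^n$, where the bar denotes orthogonal projection (Lemma \ref{E}). Consider the condition
\begin{equation}\label{S}
\phi(M)\le\phi(\Delta M)\qquad\text{for all }M\in\K^n.
\end{equation}
It holds for every $\phi\in\Phi^3$. In all dimensions it holds for the mixed volumes $V(\cdot\,[j],C_{j+1},\dots,C_n)$ with centrally symmetric $C_i\in\K^n$, and for their sums and limits; see Section 2.

\begin{thm}\label{main}
Let $n\ge2$ and let $\phi\in\Phi^n\setminus\{0\}$ satisfy \eqref{S}. Let $K=-K$ and $L$ be convex bodies. Then $g_{L,\phi}=g_{K,\phi}$ if and only if there are $z\in\R^n$ and an odd function $f_0:E_\phi^\perp\to\R$ such that the support functions satisfy
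\begin{equation}\label{form}
h_L(u)=h_K(u)+f_0(u|E_\phi^\perp)+z\cdot u
\end{equation}
for all $u\in\R^n$.
\end{thm}

\begin{cor}\label{cor}
Let $\phi$ be as in Theorem \ref{main}.

(i) All centrally symmetric convex bodies are determined by their $\phi$-covariograms if and only if $\dim E_\phi\ge n-1$.

(ii) Every strictly convex, centrally symmetric body is determined by its $\phi$-covariogram.
\end{cor}

Thus the width in a single direction suffices for strictly convex symmetric bodies. The proof uses no equality case of the Alexandrov--Fenchel inequality, so the bodies $C_i$ above may be degenerate.

Our last result needs no inequality of Brunn--Minkowski type.

\begin{thm}\label{seg}
Let $n\ge2$ and $\phi\in\Phi^n$. Assume that all nondegenerate segments on which $\phi$ vanishes, if there are any, are parallel. Then every centrally symmetric convex body is determined by its $\phi$-covariogram.
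\end{thm}

This covers every $\phi\in\Phi^n$ that is strictly increasing on $\K^n$. Such valuations need not satisfy \eqref{S}. For example, let $T\subset\R^5$ be a simplex of volume $1$, and let
\[
\phi(M)=V_1(M)+V(M[2],T[3])+V(-M[2],T[3]).
\]
Since $V(-T[i],T[5-i])=\binom5i$, we have $\phi(T)-\phi(\Delta T)=11-\frac{21}2>0$.

For $n\ge4$, we do not treat the valuations that satisfy neither \eqref{S} nor the hypothesis of Theorem \ref{seg}.

\section{Preliminaries and Notations}

Our general reference is Schneider \cite{Sch}. We write $o$ for the origin, $B$ for the unit ball and $b_1,\dots,b_n$ for the standard basis of $\R^n$. For $M\in\K^n$ and $u\in\R^n$, let
\[
h_M(u)=\max_{z\in M}z\cdot u,\qquad w_M(u)=h_M(u)+h_M(-u),
\]
and let $M^u=\{z\in M:z\cdot u=h_M(u)\}$. The set $M^u$ is the subdifferential of $h_M$ at $u$, and its support function is the directional derivative of $h_M$ at $u$. Second differences are denoted by
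\[
D_y^2h(v)=h(v+y)+h(v-y)-2h(v).
\]

We use the following results on valuations.

\begin{thm}[McMullen \cite{McM77}; see {\cite[Section 6.3]{Sch}}]\label{poly}
Every $\phi\in\Phi^n$ is continuous. For $M_1,\dots,M_m\in\K^n$, the function $\phi(t_1M_1+\dots+t_mM_m)$ is a polynomial of degree at most $n$ in $t_1,\dots,t_m\ge0$. Moreover $\phi=\phi_1+\dots+\phi_n$, where $\phi_j$ is a continuous, translation invariant valuation, homogeneous of degree $j$, and $\phi_n$ is a multiple of the volume.
\end{thm}

\begin{thm}[Bernig and Fu \cite{BF}; McMullen \cite{McM90}]\label{mono}
If $\phi\in\Phi^n$, then each $\phi_j$ is increasing, and $\phi_{n-1}=V(\cdot\,[n-1],C)$ for some $C\in\K^n$.
\end{thm}

Fix $\phi\in\Phi^n$ and $N\in\K^n$. By Theorem \ref{poly}, the right derivative of $\phi(N+tQ)$ at $t=0$ is Minkowski linear in $Q$. It is also increasing in $Q$. Differences of support functions are dense in $C(S^{n-1})$, so the Riesz theorem gives a finite measure $\mu_N\ge0$ on $S^{n-1}$ with
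\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0+}\phi(N+tQ)=\int_{S^{n-1}}h_Q\,d\mu_N.
\end{equation}
This is the first variation of $\phi$; compare \cite{BF}. Take $N=\{o\}$ and put $\mu=\frac12\mu_{\{o\}}$. Since $\phi$ is even,
\begin{equation}\label{one}
\phi_1(M)=\int_{S^{n-1}}w_M\,d\mu.
\end{equation}
The function $t\mapsto\phi([o,tv])$ is additive and increasing on $[0,\infty)$, hence linear. Therefore
\begin{equation}\label{segment}
\phi([o,v])=\phi_1([o,v])=\int_{S^{n-1}}|v\cdot e|\,d\mu(e).
\end{equation}

By \eqref{one}, $\phi_1$ satisfies \eqref{S} with equality. If $C_{j+1},\dots,C_n$ are centrally symmetric, then $V(\cdot\,[j],C_{j+1},\dots,C_n)^{1/j}$ is even, and it is concave by the general Brunn--Minkowski theorem \cite[Section 7.4]{Sch}. So this mixed volume satisfies \eqref{S}. In Theorem \ref{mono} we may replace $C$ by $\Delta C$, because $\phi_{n-1}$ is even. It follows that every $\phi\in\Phi^3$ satisfies \eqref{S}.

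\begin{lem}\label{E}
Let $\phi\in\Phi^n$, and let $W$ be the set of $v\in\R^n$ such that $\phi(M+t[o,v])=\phi(M)$ for all $M\in\K^n$ and $t\ge0$. Then $W$ is a linear subspace, and $E_\phi=W^\perp$ is the smallest subspace $E$ with $\phi(M)=\phi(M|E)$ for all $M\in\K^n$.
\end{lem}

\begin{proof}
Translation invariance, monotonicity and the inclusion $[o,v+v']\subset[o,v]+[o,v']$ show that $W$ is a subspace. For a large cube $Q\subset W$ centered at $o$, we have $M\subset M|W^\perp+Q$ and $M|W^\perp\subset M+Q$. Adding $Q$ does not change $\phi$, so $\phi(M)=\phi(M|W^\perp)$. Conversely, if $\phi(M)=\phi(M|E)$ for all $M$, then $E^\perp\subset W$.
\end{proof}

For a convex body $L$, put
\[
L_x=(L-x/2)\cap(L+x/2)=\{m:m\pm x/2\in L\}.
\]
Then $g_{L,\phi}(x)=\phi(L_x)$. The set $L_x$ is nonempty exactly when $x\in L-L$, and it is a convex body when $x\in\inte(L-L)$.

\begin{lem}\label{diff}
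Let $\phi\in\Phi^n\setminus\{0\}$. If $K=-K$ and $L$ are convex bodies with $g_{L,\phi}=g_{K,\phi}$, then $K=\Delta L$.
\end{lem}

\begin{proof}
The polynomial $r\mapsto\phi(rB)$ is increasing, vanishes at $0$ and is not identically zero. So $\phi$ is positive on convex bodies, and the closure of $\{g_{L,\phi}>0\}$ is $L-L$. Hence $L-L=K-K=2K$.
\end{proof}

\section{The Cauchy functional equation}

In this section $L$ is a convex body, and
\begin{equation}\label{not}
K=\Delta L,\qquad h=h_K,\qquad f=h_L-h_K.
\end{equation}
The function $f$ is odd, positively homogeneous and Lipschitz. We look for the vectors $e$ that satisfy the conditional Cauchy equation
\begin{equation}\label{C}
f(u+te)=f(u)+tf(e)\qquad\text{for all }u\in\R^n,\ t\in\R.
\end{equation}
These vectors form a linear subspace on which $f$ is linear. So if \eqref{C} holds for a set of vectors whose span contains a subspace $E$, then
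\begin{equation}\label{split}
f(u)=f(u|E^\perp)+z\cdot u
\end{equation}
for some $z\in E$. An odd, positively homogeneous function on a line is linear. Hence \eqref{split} with $\dim E\ge n-1$ implies that $L$ is a translate of $K$.

For $x\in2K$ and $e\in\R^n$, define
\[
\delta(x,e)=w_{K_x}(e)-w_{L_x}(e),
\]
\[
S_e(v)=h(v+e)+h(v-e),\qquad G_e(v)=f(v+e)-f(v-e).
\]
The next lemma bounds the failure of \eqref{C} in terms of $\delta$.

\begin{lem}\label{key}
For $x\in2K$ and $e\in\R^n$,
\begin{align}
2h_{L_x}(\pm e)&=\inf_{v}\{S_e(v)\pm G_e(v)-v\cdot x\},\label{hL}\\
2h_{K_x}(\pm e)&=\inf_{v}\{S_e(v)-v\cdot x\}.\label{hK}
\end{align}
In particular, $\delta\ge0$ and $\Delta(L_x)\subset K_x$. If $x=p+q$ with $p\in K^{v+e}$ and $q\in K^{v-e}$, then
\begin{equation}\label{ineq}
|G_e(v+y)-G_e(v-y)|\le D_y^2S_e(v)+2\delta(x,e)
\end{equation}
for all $y\in\R^n$.
\end{lem}

\begin{proof}
If $P,Q\in\K^n$ intersect, then
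\[
h_{P\cap Q}(u)=\inf\{h_P(u_1)+h_Q(u_2):u_1+u_2=u\}.
\]
Indeed, the right side is finite and sublinear, and it dominates $u\mapsto z\cdot u$ exactly when $z\in P\cap Q$. Take $P=L-x/2$, $Q=L+x/2$, $u_1=\pm e+v$ and $u_2=\pm e-v$. Since $h$ is even and $f$ is odd, we get \eqref{hL}. The same computation for $K$ gives \eqref{hK}. The mean of the two infima in \eqref{hL} is at most the infimum in \eqref{hK}, so $\delta\ge0$. As $K_x=-K_x$, this says that $\Delta(L_x)\subset K_x$.

Now let $x=p+q$ as in the statement. For every $v'$,
\[
S_e(v')-v'\cdot x\ge p\cdot(v'+e)+q\cdot(v'-e)-v'\cdot x=(p-q)\cdot e,
\]
with equality at $v'=v$. Thus $w_{K_x}(e)=S_e(v)-v\cdot x$. Testing the two infima in \eqref{hL} at $v+y$ and $v-y$, respectively, gives
\[
2w_{L_x}(e)\le S_e(v+y)+S_e(v-y)+G_e(v+y)-G_e(v-y)-2v\cdot x.
\]
Hence $G_e(v-y)-G_e(v+y)\le D^2_yS_e(v)+2\delta(x,e)$. Replacing $y$ by $-y$ completes the proof.
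\end{proof}

\begin{lem}\label{cauchy}
If $\delta(x,e)=0$ for all $x\in\inte(2K)$, then $e$ satisfies \eqref{C}.
\end{lem}

\begin{proof}
For $x\in2K$, the sets $L_{\lambda x}$ and $K_{\lambda x}$ decrease to $L_x$ and $K_x$ as $\lambda\uparrow1$. So $\delta(x,e)=0$ on all of $2K$. Let $v$ be a point where $S_e$ and $G_e$ are differentiable. The right side of \eqref{ineq} is then $o(|y|)$, so $\nabla G_e(v)=o$. This holds for almost all $v$, and $G_e$ is Lipschitz. Hence $G_e$ is the constant $G_e(o)=2f(e)$, which is \eqref{C} for $t=2$. Homogeneity gives \eqref{C} for $t>0$, and replacing $u$ by $u-te$ gives it for negative $t$.
\end{proof}

\section{Valuations that do not decrease under symmetrization}

Let $\phi\in\Phi^n$. We call $e\in S^{n-1}$ \emph{essential} if $h_M(e)=h_{M'}(e)$ for all convex bodies $M\subset M'$ with $\phi(M)=\phi(M')$. We first show that there are enough essential directions. For mixed volumes, related facts about supports of mixed area measures can be found in \cite[Section 7.6]{Sch}.

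For a hyperplane $H=\{z:z\cdot e=c\}$, write $H^+=\{z:z\cdot e\ge c\}$ and $H^-=\{z:z\cdot e\le c\}$.

\begin{lem}\label{cap}
If $e\in S^{n-1}$ is not essential, then it has an open neighborhood $\omega\subset S^{n-1}$ with the following property. Let $N$ be a convex body and let $H\perp e$ be a hyperplane meeting $\inte N$. If all outer unit normals of $N$ at points of $\partial N\cap H^+$ lie in $\omega$, then $\phi(N)=\phi(N\cap H^-)$.
\end{lem}

\begin{proof}
Take convex bodies $M\subset M'$ with $\phi(M)=\phi(M')$ and $h_M(e)<h_{M'}(e)$. Choose a ball $B_0\subset M'$ and an open neighborhood $\omega$ of $e$ such that
\begin{equation}\label{ball}
z\cdot u>h_M(u)\qquad\text{for all }z\in B_0,\ u\in\omega.
\end{equation}
Let $N$ and $H$ be as in the statement, and put $C=N\cap H^+$ and $D=N\cap H$. By the valuation property, we have to prove $\phi(C)=\phi(D)$. Since $\phi(\lambda C)-\phi(\lambda D)$ is a polynomial in $\lambda$, it suffices to treat all small dilates of $N$. After a translation we may therefore assume $C\subset B_0$.

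Let $P$ be the intersection of the supporting halfspaces of $N$ at the points of $\partial N\cap H^+$. By \eqref{ball}, $M\subset P\cap H^-$. We also have $P\cap H^+=C$. Indeed, join a point $z\in H^+\setminus N$ to a point of $H\cap\inte N$. The segment crosses $\partial N\cap H^+$, and a supporting halfspace at the crossing point excludes $z$.

Put $R=P\cap M'$. Then $M\subset R\cap H^-\subset R\subset M'$, so $\phi(R)=\phi(R\cap H^-)$. Since $R\cap H^+=C$ and $R\cap H=D$, the valuation property gives $\phi(C)=\phi(D)$.
\end{proof}

\begin{lem}\label{span}
The linear span of the essential directions contains $E_\phi$.
\end{lem}

\begin{proof}
Let $N$ be a convex body with $C^\infty$ boundary and positive curvature. We claim that the measure $\mu_N$ in \eqref{var} is supported on the essential directions.

Let $e$ be inessential, with $\omega$ as in Lemma \ref{cap}. On $S^{n-1}$, the function $u\mapsto\nabla h_N(u)\cdot e$ attains its maximum $h_N(e)$ only at $u=e$. So we can choose $c<h_N(e)$ such that $H=\{z:z\cdot e=c\}$ meets $\inte N$ and $\nabla h_N(u)\cdot e<c$ on $S^{n-1}\setminus\omega$. The set
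\[
\omega_1=\{u\in S^{n-1}:\nabla h_N(u)\cdot e>c\}
\]
is an open neighborhood of $e$. Let $\psi\in C^\infty(S^{n-1})$ have support in $\omega_1$. For large $r$, the function $r+\psi$ is the support function of a convex body $Q$.

Consider $N+tQ$ and $N+trB$ for small $t>0$. The gradients of their support functions parametrize their boundaries by outer normals. On $S^{n-1}$ these gradients are uniformly close to $\nabla h_N$. Hence they map $\supp\psi$ into $\inte H^+$ and $S^{n-1}\setminus\omega$ into $\inte H^-$. They also agree outside $\supp\psi$. So the two bodies have the same intersection with $H^-$, and both satisfy the hypothesis of Lemma \ref{cap}. Therefore $\phi(N+tQ)=\phi(N+trB)$, and \eqref{var} gives $\int\psi\,d\mu_N=0$. Thus $\mu_N(\omega_1)=0$, which proves the claim.

Now let $v$ be orthogonal to all essential directions. By the claim,
\[
\frac{d}{dt}\Big|_{t=0+}\phi(N+t[o,v])=\int_{S^{n-1}}\max\{v\cdot u,0\}\,d\mu_N(u)=0.
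\]
By Theorem \ref{poly} the left side is continuous in $N$, so it vanishes for every $N\in\K^n$. Applying this to $N=M+s[o,v]$ shows that $\phi(M+s[o,v])$ is constant in $s\ge0$. By Lemma \ref{E}, $v\perp E_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $g_{L,\phi}=g_{K,\phi}$. By Lemma \ref{diff}, we are in the situation of \eqref{not}. For $x\in\inte(2K)$, condition \eqref{S} and Lemma \ref{key} give
\[
\phi(K_x)=\phi(L_x)\le\phi(\Delta(L_x))\le\phi(K_x).
\]
So $\phi$ takes the same value on the convex bodies $\Delta(L_x)\subset K_x$. Hence $\delta(x,e)=0$ for every essential $e$. By Lemma \ref{cauchy}, every essential direction satisfies \eqref{C}. By Lemma \ref{span}, \eqref{split} holds with $E=E_\phi$, and this is \eqref{form}.

Conversely, assume \eqref{form}. After translating $L$, we have $z=o$. Since $f_0$ is odd, $\Delta L=K$. For $e\in E_\phi$ we have $G_e=0$, so \eqref{hL} and \eqref{hK} give $h_{L_x}(e)=h_{K_x}(e)$ for all $x\in2K$. Thus $L_x|E_\phi=K_x|E_\phi$, and $\phi(L_x)=\phi(K_x)$. Outside $2K$ both covariograms vanish.
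\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The function $f_0$ in \eqref{form} is odd and positively homogeneous. So it is linear if $\dim E_\phi\ge n-1$. If $\dim E_\phi\le n-2$, take a triangle $T\subset E_\phi^\perp$. The bodies $L=B+T$ and $K=B+\Delta T$ satisfy \eqref{form}, and they are not translates of each other.

(ii) Let $K=-K$ be strictly convex and let $L$ satisfy \eqref{form}. Take directional derivatives at a point $e\in E_\phi\setminus\{o\}$. Writing $K^e=\{p\}$, we get
\[
h_{L^e}(u)=(p+z)\cdot u+f_0(u|E_\phi^\perp).
\]
The left side is convex and the right side is odd, so both are linear. Hence $L$ is a translate of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Every $\phi\in\Phi^3$ satisfies \eqref{S}. By \eqref{segment}, $\dim E_\phi\le1$ holds exactly when $\phi$ is a multiple of a width. The case $\phi=0$ is trivial, and otherwise Corollary \ref{cor} (i) applies.
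\end{proof}

\section{Valuations that are positive on segments}

Without \eqref{S} we cannot compare $\phi(L_x)$ and $\phi(K_x)$ for all $x$. We use only those $x$ for which $K_x$ is close to a segment, since there $\phi$ is close to $\phi_1$.

Throughout this section, $\phi\in\Phi^n\setminus\{0\}$, and $K=-K$ and $L$ are convex bodies with $g_{L,\phi}=g_{K,\phi}$. By Lemma \ref{diff} we may use the notation of Section 3. Let $\mu$ be the measure in \eqref{one}, and put
\[
Z=\{u\in\R^n:\dim K^u\ge2\}.
\]

\begin{lem}\label{thin}
Let $e\in\supp\mu$, $u\notin Z$ and $\varepsilon>0$. There is $\eta>0$ such that
\[
\delta(x,e)\le\varepsilon\diam K_x
\]
for all $x\in2K$ with $x\cdot u>2h(u)-\eta$.
\end{lem}

\begin{proof}
We first note that if $M_i\in\K^n$ converge to a segment or a point, then
\begin{equation}\label{small}
\phi(M_i)-\phi_1(M_i)=o(\diam M_i).
\end{equation}
If the limit is a nondegenerate segment, this follows from continuity and \eqref{segment}. If it is a point, it follows from $|\phi_j(M)|\le c(\diam M)^j$, which holds with a constant $c$ by continuity and homogeneity.

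Suppose that the lemma fails. Then there are $x_i\in2K$ with $x_i\cdot u\to2h(u)$ and $\delta(x_i,e)>\varepsilon d_i$, where $d_i=\diam K_{x_i}$. Note that $d_i>0$. Passing to a subsequence, let $K_{x_i}\to I$ and $L_{x_i}\to J$. Since
\[
K_{x_i}+x_i/2=K\cap(K+x_i)\subset\{z\in K:z\cdot u\ge x_i\cdot u-h(u)\},
\]
the set $I$ lies in a translate of $K^u$. So $\dim I\le1$. By Lemma \ref{key}, $\Delta J\subset I$ and $\diam L_{x_i}\le d_i$. In particular $\dim J\le1$. As $\phi(K_{x_i})=\phi(L_{x_i})$, formulas \eqref{one} and \eqref{small} give
\[
\int_{S^{n-1}}\delta(x_i,\cdot)\,d\mu=\phi_1(K_{x_i})-\phi_1(L_{x_i})=o(d_i).
\]
But the functions $\delta(x_i,\cdot)/d_i$ are nonnegative and $2$-Lipschitz, and they exceed $\varepsilon$ at $e$. So they exceed $\varepsilon/2$ on a fixed neighborhood of $e$, which has positive $\mu$-measure. This is a contradiction.
\end{proof}

\begin{lem}\label{diam}
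Let $e\in S^{n-1}$, $t>0$ and $x=p+q$, where $p\in K^{v+te}$ and $q\in K^{v-te}$. Then
\begin{equation}\label{depth}
2h(v)-v\cdot x\le D^2_{2te}h(v)
\end{equation}
and
\begin{equation}\label{R}
t\diam K_x\le R_t(v):=\sum_{i=1}^nD^2_{tb_i}h(v)+nD^2_{2te}h(v).
\end{equation}
\end{lem}

\begin{proof}
From $p\cdot(v+te)=h(v+te)$ and $p\cdot(v+2te)\le h(v+2te)$ we get
\[
p\cdot v\ge2h(v+te)-h(v+2te).
\]
Similarly, $q\cdot v\ge2h(v-te)-h(v-2te)$. Adding these and using $h(v+te)+h(v-te)\ge2h(v)$ gives \eqref{depth}. By \eqref{hK} and \eqref{depth},
\[
t\,w_{K_x}(b_i)\le S_{tb_i}(v)-v\cdot x\le D^2_{tb_i}h(v)+D^2_{2te}h(v).
\]
Summing over $i$ gives \eqref{R}.
\end{proof}

The second distributional derivatives of a convex function are Radon measures, so the same is true for $f=h_L-h_K$. We need two further facts. The Borel set of points where the subdifferential of a convex function on $\R^n$ has dimension at least $2$ is $\mathcal H^{n-1}$-null \cite{AAC}. The derivative of a function of locally bounded variation gives no mass to $\mathcal H^{n-1}$-null sets \cite[Lemma 3.76]{AFP}. Together they show that
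\begin{equation}\label{null}
|\partial_e\partial_if|(Z)=0
\end{equation}
for all $e$ and $i$, where $\partial_i=\partial_{b_i}$.

\begin{lem}\label{last}
Every $e\in\supp\mu$ satisfies \eqref{C}.
\end{lem}

\begin{proof}
Fix $i$, and consider the Radon measures
\[
\nu=\partial_e\partial_if,\qquad\rho=\sum_{k=1}^n\partial_k^2h+4n\,\partial_e^2h.
\]
Note that $0\le\partial_i^2h\le\rho$. Let $u\notin Z$ and $s>0$. For $v\in\R^n$ and $t>0$, choose $x$ as in Lemma \ref{diam}. By \eqref{depth}, $x\cdot u\to2h(u)$ as $v\to u$ and $t\to0$. Apply Lemma \ref{thin} with $\varepsilon=s^2$, and then \eqref{R}. We obtain an open neighborhood $U$ of $u$ such that
\[
\delta(x,te)=t\,\delta(x,e)\le s^2R_t(v)
\]
for all $v\in U$ and all small $t$. Now use \eqref{ineq} with $te$ in place of $e$ and with $y=stb_i$. This gives
\[
|G_{te}(v+stb_i)-G_{te}(v-stb_i)|\le D^2_{stb_i}S_{te}(v)+2s^2R_t(v)
\]
for $v\in U$ and small $t$.

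Divide by $t^2$ and let $t\to0$. In the sense of distributions, the expression inside the absolute value tends to $4s\nu$, and the right side tends to $2s^2\partial_i^2h+2s^2\rho$. Hence
\[
|\nu|\le s\rho\qquad\text{on }U.
\]
For fixed $s$, countably many such sets $U$ cover $\R^n\setminus Z$. So $|\nu|(A)\le s\rho(A)$ for every bounded Borel set $A\subset\R^n\setminus Z$. Letting $s\to0$ and using \eqref{null}, we get $\nu=0$.

This holds for every $i$, so the distribution $\partial_ef$ is a constant $c$. As $f$ is continuous, $f(u+te)=f(u)+ct$ for all $u$ and $t$. Taking $u=o$ and $t=1$ gives $c=f(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seg}]
The hypothesis implies $\phi\ne0$, and we may assume $K=-K$. Let $L$ be a convex body with $g_{L,\phi}=g_{K,\phi}$, and let $E$ be the linear span of $\supp\mu$. By \eqref{segment}, $\phi$ vanishes on all segments in $E^\perp$. Hence $\dim E\ge n-1$. By Lemma \ref{last}, \eqref{split} holds for this subspace $E$. Therefore $f$ is linear, and $L$ is a translate of $K$.
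\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. 76 (1992), 421--435.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AB09} G. Averkov and G. Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. 11 (2009), 1187--1202.

\bibitem{AB15} G. Averkov and G. Bianchi, \emph{Covariograms generated by valuations}, Int. Math. Res. Not. (2015), 9277--9329; arXiv:1307.1529.

\bibitem{BF} A. Bernig and J. H. G. Fu, \emph{Hermitian integral geometry}, Ann. of Math. 173 (2011), 907--945.

\bibitem{Bia05} G. Bianchi, \emph{Matheron's conjecture for the covariogram problem}, J. London Math. Soc. 71 (2005), 203--220.

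\bibitem{Bia09} G. Bianchi, \emph{The covariogram determines three-dimensional convex polytopes}, Adv. Math. 220 (2009), 1771--1808.

\bibitem{Mat} G. Matheron, \emph{Random Sets and Integral Geometry}, Wiley, 1975.

\bibitem{McM77} P. McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. 35 (1977), 113--135.

\bibitem{McM90} P. McMullen, \emph{Monotone translation invariant valuations on convex bodies}, Arch. Math. 55 (1990), 595--598.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
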